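\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Traveling lumps of the Toda lattice]{Nondegeneracy and classification of all traveling lump solutions to the $2+1$ Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling waves $q_{n+1}(x,y)=q_n(x+c,y)$ of the Toda lattice
\[
\tfrac14\Delta q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}}\quad\text{in }\R^2,\ n\in\Z .
\]
For every $0<c<\frac12$, the waves that vanish at infinity are explicit lumps $Q^{k,a}$, $k\ge0$, $a\in\C^k$, with tau functions of degree $k(k+1)$. Each of them is nondegenerate and has Morse index $k^2$. Under an optimal decay condition, nondegeneracy holds without assuming that the perturbation is a traveling wave. For $c\ge\frac12$ there is no nontrivial decaying wave of finite energy.
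\end{abstract}
\maketitle

\section{Introduction and statement of main results}

The elliptic $2+1$ Toda lattice
\begin{equation}\label{Toda}
\tfrac14\Delta q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}}\quad\text{in }\R^2,\ n\in\Z,
\end{equation}
is an integrable system which also describes interacting interfaces of the Allen--Cahn equation. We consider its real classical solutions that travel with some speed $c>0$:
\begin{equation}\label{tw}
q_{n+1}(x,y)=q_n(x+c,y).
\end{equation}
The simplest decaying examples are the lumps, see \cite{VA}. One of them, with $c=\frac1{2\sqrt2}$, is
\begin{equation}\label{lump}
Q_n=\ln\frac{\frac14+(n-1+2\sqrt2x)^2+4y^2}{\frac14+(n+2\sqrt2x)^2+4y^2}.
\end{equation}
Liu and Wei \cite{LW} proved that \eqref{lump} is nondegenerate. That is, a solution of
\begin{equation}\label{lin}
\tfrac14\Delta U_n=e^{Q_{n-1}-Q_n}(U_{n-1}-U_n)-e^{Q_n-Q_{n+1}}(U_n-U_{n+1})
\end{equation}
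which satisfies \eqref{tw} and vanishes at infinity is a combination of $\partial_xQ$ and $\partial_yQ$.

More is known for the KP-I equation, a continuum analogue of \eqref{Toda}. Its classical lump is nondegenerate and has Morse index one \cite{LW2}. Its lump type solutions have tau functions of degree $k(k+1)$ \cite{LWY}, and the spectral properties of a family of degree six are studied in \cite{LWY2}. Gui, Liu, Wang and Yang \cite[Section 2]{GLWY} found even Toda lumps of degree six, and predicted that the existence and classification results extend to \eqref{Toda}. Gram determinant lumps of related Toda equations appear in \cite{XY}. We know of no nondegeneracy theorem for a Toda lump beyond \cite{LW}.

\medskip

In this paper we treat all speeds and all lumps. Write $X=(x,y)$, $s=x+iy$, and
\[
e_n(z)=z^n\exp(zs-\bar s/z),\qquad m(z)=z\exp\big(-c(z-1/z)\big).
\]
For $0<c<\frac12$ define $\lambda>1$ by $\lambda+1/\lambda=1/c$. The critical points of $m$ are $\lambda^{\pm1}$, and $(\ln m)''(\lambda)<0$. Hence there is a local coordinate $z(w)$ with $z(0)=\lambda$, $z'(0)>0$ and $m(z(w))=m(\lambda)e^{-w^2}$. Expand $e_n(z(w))=\sum_{i\ge0}p^i_nw^i$. For $k\ge0$ and $a\in\C^k$ set
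\begin{equation}\label{def}
\begin{gathered}
f^j=p^{2j-1}+\sum_{l=1}^ja_l\,p^{2j-2l},\qquad
\tau^k_n=\det\Big(\sum_{l\le n}f^i_l\,\overline{f^j_l}\Big)_{1\le i,j\le k},\\
Q^{k,a}_n=\ln\big(\lambda^{2k}\tau^k_{n-1}/\tau^k_n\big).
\end{gathered}
\end{equation}
By Lemma \ref{lumps}, $Q^{k,a}$ solves \eqref{Toda} and \eqref{tw}. It equals $\ln(\theta_{n-1}/\theta_n)$, where $\theta_n$ is a positive polynomial of degree $k(k+1)$. For $k=0$ it is zero. For $k=1$ one may take
\[
\theta_n=|\zeta+b|^2+(\lambda-1/\lambda)^{-2},\qquad \zeta=n+\lambda s+\bar s/\lambda ,
\]
with $b$ a nonconstant affine function of $a_1$. When $c=\frac1{2\sqrt2}$, these are the translates of \eqref{lump}.

Let $K^{k,a}$ be the real span of the derivatives of $Q^{k,a}$ with respect to $\re a_j$ and $\im a_j$. Its elements are $O(|X|^{-2})$. Our main result is the following.

\begin{theorem}\label{Main}
Let $0<c<\frac12$, $k\ge0$ and $a\in\C^k$. Then $\dim K^{k,a}=2k$. Let $\{U_n\}$ be a real solution of \eqref{lin} with $Q=Q^{k,a}$.
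\begin{enumerate}
\item[(i)] If $U$ satisfies \eqref{tw} and $U_0=o(|X|)$ at infinity, then $U\in\R\oplus K^{k,a}$.
\item[(ii)] If $\sup_n|U_n(x-nc,y)|$ is bounded and is $o(|X|^{-1})$ at infinity, then $U\in K^{k,a}$. Here \eqref{tw} is not assumed.
\end{enumerate}
Both rates are optimal. Indeed $U_n=y$ is a solution, and there is an infinite dimensional space of solutions with $|U_n(x-nc,y)|\le C(1+|X|)^{-1}$.
\end{theorem}

The theorem of \cite{LW} is contained in the case $k=1$, $c=\frac1{2\sqrt2}$ of (i).

The lumps are critical points of the action
\[
I(q)=\int_{\R^2}\Big(\tfrac18|\nabla q_0|^2-(e^r-1-r)\Big),\qquad r=q_{-1}-q_0 .
\]
The Morse index is the largest dimension of a subspace of $C_c^\infty(\R^2;\R)$ on which $I''$ is negative definite.

\begin{theorem}\label{Morse}
For $0<c<\frac12$, the lump $Q^{k,a}$ has Morse index $k^2$, and
\[
I(Q^{k,a})=\pi k(k+1)\big(\ln\lambda-\sqrt{1-4c^2}\big).
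\]
\end{theorem}

For $k=2$ the index is $4$, whereas the arXiv version of \cite{LWY2} states the value $3$ for the corresponding KP-I lumps. We neither use nor claim any result on KP-I.

The next theorem shows that there are no other lumps. It confirms the prediction of \cite{GLWY}.

\begin{theorem}\label{Class}
Let $q$ solve \eqref{Toda} and \eqref{tw}, and suppose that $r=q_{-1}-q_0\to0$ at infinity.
\begin{enumerate}
\item[(i)] If $c<\frac12$, then $q_n=Q_n^{k,a}+h$ for a unique $k\ge0$, a unique $a\in\C^k$, and a harmonic function $h$ which is $c$-periodic in $x$. If $q_0\to0$ at infinity, then $h=0$.
\item[(ii)] If $c\ge\frac12$ and $r\in L^2(\R^2)$, then $r=0$.
\end{enumerate}
\end{theorem}

We do not decide whether the assumption $r\in L^2$ in (ii) can be dropped. Since $\sqrt{1-4c^2}=\tanh\ln\lambda<\ln\lambda$, Theorems \ref{Morse} and \ref{Class} give

\begin{corollary}
Let $0<c<\frac12$. Among nonzero traveling waves vanishing at infinity, the translates of $Q^{1,0}$ are the only ones of least action, and the only ones of Morse index one.
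\end{corollary}

The proofs use the classical binary Darboux transformation \cite{MS}, which takes a lump of order $k-1$ to one of order $k$. The idea of linearizing such a transformation comes from \cite{MP,LW,LW2}; see also \cite{Miz}. Our main tool is the identity \eqref{action}. It compares the two actions even when no equation is satisfied, and its second variation gives the kernel and the index together. It is in the spirit of Bogomolny's identity and of the double zero property of Lagrangian multiforms \cite{SV}.

For the classification we observe that each equation of the Lax pair is elliptic on a disc of spectral parameters. The two discs cover the Riemann sphere when $c<\frac12$, so the Jost solution is rational. We then follow the familiar description of rational solutions by dressing operators of finite order, compare \cite{AM,SW}. Theorem \ref{Class}(ii) adapts an argument of Gravejat \cite{G}.

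\section{Preliminaries on the Darboux transformation of the $2+1$ Toda lattice}

Except in the proof of Theorem \ref{Class}(ii), we assume $0<c<\frac12$. Put $\partial=\partial_s$, $\db=\partial_{\bar s}$, $\jb X=(1+|X|^2)^{1/2}$, and
\[
(\Lambda u)_n=u_{n+1},\qquad\delta=\Lambda^{-1}-1,\qquad (Tu)_n(x,y)=u_{n+1}(x-c,y).
\]
We call $u$ \emph{traveling} if $Tu=u$. We then identify $u$ with the function $u_0$, and $\Lambda$ becomes translation by $c$ in $x$. Let $S^d$ be the space of smooth functions with $|\nabla^ju|\le C_j\jb X^{d-j}$ for all $j$. The sequence equal to $1$ at $n$ and to $0$ elsewhere is denoted by $\mathbf 1_n$.

With $A=e^{\delta q}$, equation \eqref{Toda} reads $\partial\db q=(1-\Lambda)A$. Its Lax pair is
\begin{equation}\label{Lax}
L_1\psi=L_2\psi=0,\qquad L_1=\partial+(\partial q)-\Lambda,\quad L_2=\db+A\Lambda^{-1}.
\end{equation}
Indeed $[L_1,L_2]=(1-\Lambda)A-\partial\db q$. The operators $P_i(z)=e(z)^{-1}L_i\,e(z)$ are
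\[
P_1(z)=\partial+(\partial q)-z(\Lambda-1),\qquad P_2(z)=\db+z^{-1}(A\Lambda^{-1}-1).
\]
We write $L_i^0,P_i^0$ for these operators when $q=0$.

The space $\mathcal V_z$ spanned by $e(z)$ and its $z$-derivatives is annihilated by $L_1^0$ and $L_2^0$, and $Te(z)=m(z)e(z)$. The $p^i$ form a basis of $\mathcal V_\lambda$. On this space
\begin{equation}\label{N}
T=m(\lambda)e^{-\mathcal N},\qquad \mathcal Np^i=p^{i-2},\qquad\mathcal Nf^j=f^{j-1},
\end{equation}
where $p^{-1}=p^{-2}=f^0=0$.

For real $q$ and arbitrary $u,\psi$ we have
\begin{equation}\label{cons}
\partial(e^{q_n}u_n\bar\psi_n)=e^{q_n}u_{n+1}\bar\psi_n-e^{q_{n-1}}u_n\bar\psi_{n-1}
+e^{q_n}\big(\bar\psi L_1u+u\overline{L_2\psi}\big)_n .
\end{equation}
Let $\jb{u,\psi}_n=\sum_{l\le n}e^{q_l}u_l\bar\psi_l$. The \emph{Darboux transform} of $(q,\psi)$ is
\begin{equation}\label{Dar}
\tilde q_n=q_n+\ln\frac{\Omega_{n-1}}{\Omega_n},\qquad\tilde\psi_n=\frac{\psi_n}{\Omega_{n-1}},\qquad\text{where }\Omega_n=\jb{\psi,\psi}_n .
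\end{equation}
In all our applications $q$ is bounded, and $|\psi_n|$ is comparable to $|z|^n|n|^k$ for large $|n|$, with $|z|>1$. All series below therefore converge geometrically, together with their derivatives. Objects attached to $\tilde q$ carry a tilde. The transformation is inverted by
\begin{equation}\label{inv}
\frac1{\Omega_n}=\sum_{l>n}e^{\tilde q_l}|\tilde\psi_l|^2 .
\end{equation}

Set
\[
g_n=e^{q_n}\psi_{n+1}\bar\psi_n/\Omega_n,\qquad\eta_n=\partial\ln\Omega_n-g_n .
\]
Substituting \eqref{Dar} and using $\Omega_n-\Omega_{n-1}=e^{q_n}|\psi_n|^2$, we get
\begin{equation}\label{err}
\Omega_{n-1}(\tilde L_1\tilde\psi)_n=(L_1\psi)_n-\eta_n\psi_n,\qquad
\Omega_{n-1}(\tilde L_2\tilde\psi)_n=(L_2\psi)_n-\bar\eta_{n-1}\psi_n .
\end{equation}
Together with \eqref{cons} this gives
\begin{equation}\label{eta}
\eta_n-\eta_{n-1}=e^{q_n}\big(\bar\psi\,\tilde L_1\tilde\psi+\tilde\psi\,\overline{L_2\psi}\big)_n .
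\end{equation}
No equation has been assumed so far.

\begin{lemma}\label{darboux}
{\rm(a)} The pair $(q,\psi)$ solves \eqref{Toda}, \eqref{Lax} if and only if $(\tilde q,\tilde\psi)$ does. The same equivalence holds for the linearized systems at a solution.

In {\rm(b)} and {\rm(c)}, assume that these pairs are solutions.

{\rm(b)} If $L_1u=L_2u=0$, then $(\mathcal Du)_n=u_n-\tilde\psi_n\jb{u,\psi}_{n-1}$ is annihilated by $\tilde L_1,\tilde L_2$. Moreover
\begin{equation}\label{schur}
\jb{\mathcal Du,\mathcal Dv}^\sim_n=\jb{u,v}_n-\jb{u,\psi}_n\jb{\psi,v}_n/\Omega_n .
\end{equation}

{\rm(c)} Let $b_{n+1}-b_n=e^{\tilde q_n}\tilde u_n\overline{\tilde\psi_n}$ and $u=\tilde u+b\psi$. Then
\begin{equation}\label{b}
b_{n+1}\Omega_n-b_n\Omega_{n-1}=e^{q_n}u_n\bar\psi_n .
\end{equation}
If $\partial b_{n+1}=e^{\tilde q_n}\tilde u_{n+1}\overline{\tilde\psi_n}$, then $L_1u=\tilde L_1\tilde u$. If $\db b_{n+1}=e^{\tilde q_n}\tilde u_n\overline{\tilde\psi_{n+1}}$, then $L_2u=\tilde L_2\tilde u$.
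\end{lemma}

\begin{proof}
(a) If $\psi$ solves \eqref{Lax}, summing \eqref{cons} over $l\le n$ gives $\eta=0$. If $\tilde\psi$ solves its Lax pair, summing over $l>n$ and using \eqref{inv} gives $\eta=0$. By \eqref{err} the two Lax systems are equivalent. When they hold, $\db(e^{q_n}\bar\psi_n)=e^{q_n}\bar\psi_{n+1}$ and $\db\psi_{n+1}=-A_{n+1}\psi_n$. Therefore
\[
\partial\db\ln\Omega_n=\db g_n=A_{n+1}\Big(\frac{\Omega_{n+1}\Omega_{n-1}}{\Omega_n^2}-1\Big)=\tilde A_{n+1}-A_{n+1},
\]
and the two Toda equations are equivalent. We divided only by $\Omega$, so the argument is also valid modulo $\varepsilon^2$ for a perturbation of order $\varepsilon$.

(b), (c) We have $\tilde L_1-L_1=g_{n-1}-g_n$ and $\tilde L_2-L_2=(\tilde A-A)\Lambda^{-1}$. For any sequence $b$,
\begin{align*}
L_1(b\psi)_n&=\psi_n\partial b_n-\psi_{n+1}(b_{n+1}-b_n),\\
L_2(b\psi)_n&=\psi_n\db b_n-A_n\psi_{n-1}(b_n-b_{n-1}).
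\end{align*}
With $b$ as in (c), the right sides equal $(\tilde L_i-L_i)\tilde u$. Formula \eqref{b} follows from $e^{\tilde q_n}\tilde\psi_n=e^{q_n}\psi_n/\Omega_n$. This proves (c).

For (b), take $b_n=\jb{u,\psi}_{n-1}$. By \eqref{cons}, $\partial b_{n+1}=e^{q_n}u_{n+1}\bar\psi_n$ and $\db b_{n+1}=e^{q_n}u_n\bar\psi_{n+1}$. The same product rule gives $\tilde L_i(b\tilde\psi)=(\tilde L_i-L_i)u$. Finally, both sides of \eqref{schur} vanish at $n=-\infty$. Their increments agree, by polarizing the scalar identity
\[
|u|^2-\frac{|b+u\bar\psi|^2}{\Omega+|\psi|^2}+\frac{|b|^2}{\Omega}=\frac{|\Omega u-b\psi|^2}{\Omega(\Omega+|\psi|^2)} .\qedhere
\]
\end{proof}

Fix $a$. Put $q^j_n=\ln(\tau^j_{n-1}/\tau^j_n)$ and $F^j=\operatorname{span}(f^1,\dots,f^j)$. Thus $q^k=Q^{k,a}-2k\ln\lambda$.

\begin{lemma}\label{lumps}
{\rm(a)} $\tau^k=|e(\lambda)|^{2k}\theta$, where $\theta$ is a positive traveling polynomial with top order part $C|\zeta|^{k(k+1)}$.

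{\rm(b)} $q^k$ solves \eqref{Toda} and \eqref{tw}. It is the Darboux transform of $q^{k-1}$ by $\psi^k=\mathcal D^{k-1}f^k$, where $\mathcal D^j$ is the composition of the first $j$ maps $\mathcal D$. Moreover $\psi^k=e(\lambda)\mu^k$, with $\mu^k$ traveling and $\mu^k\in C'\zeta^k+S^{k-1}$. The constants $C,C'$ are nonzero and independent of $a$.

{\rm(c)} $\mathcal D^k$ commutes with $T$. It maps $\mathcal V_\lambda$, with kernel $F^k$, onto the space of solutions $u$ of the Lax pair of $q^k$ for which $u/e(\lambda)$ has polynomial growth in $(n,X)$.
\end{lemma}

\begin{proof}
The function $\pi_j=f^j/e(\lambda)$ is a polynomial in $(n,x,y)$ whose top order part is a nonzero multiple of $\zeta^{2j-1}$. So the $f^j$ are independent on every half line in $n$, and $\tau^k>0$. By \eqref{N}, $T\tau^k=m(\lambda)^{2k}\tau^k$, so $\theta$ is traveling.

Identify $\ell^2(-\infty,n]$ with $\ell^2(\{l\ge0\})$ through $l\mapsto n-l$. Taylor's formula gives $f^j=e_n(\lambda)\sum_i(\partial_n^i\pi_j)v_i$, where the vectors $v_i=(\lambda^{-l}(-l)^i/i!)_l$ are independent. The Wronskian of $\zeta,\zeta^3,\dots,\zeta^{2k-1}$ is a nonzero multiple of $\zeta^{k(k+1)/2}$. Hence
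\begin{equation}\label{wedge}
f^1\wedge\dots\wedge f^k=e_n(\lambda)^k\big(C_k\zeta^{k(k+1)/2}\,v_0\wedge\dots\wedge v_{k-1}+\text{lower degree}\big),
\end{equation}
with $C_k\ne0$ independent of $a$. Taking the squared norm proves (a).

By \eqref{schur}, each Darboux transformation performs one step of Gaussian elimination on the matrix $(\jb{f^i,f^j}_{n-1}\mid f^i_n)$. By induction, at the $k$-th step
\[
\Omega=\frac{\tau^k}{\tau^{k-1}},\qquad
\psi^k_n=\frac{(f^1\wedge\dots\wedge f^k,\ f^1\wedge\dots\wedge f^{k-1}\wedge\mathbf 1_n)}{\tau^{k-1}_{n-1}},
\]
with the inner product of $\bigwedge^k\ell^2(-\infty,n]$. Now \eqref{wedge} gives the expansion of $\mu^k$. We have $C'\ne0$ because $\Omega_n-\Omega_{n-1}$ is comparable to $|e_n(\lambda)|^2|\zeta|^{2k}$ for large $\zeta$.

Also by \eqref{schur}, $\jb{\mathcal D^ku,\mathcal D^ku}_n$ is the squared distance from $u$ to $F^k$ in $\ell^2(-\infty,n]$. This identifies the kernel. If $\mathcal D^{k-1}$ commutes with $T$, then $T\psi^k=m(\lambda)\psi^k$ by \eqref{N}, and so $\mathcal D^k$ commutes with $T$.

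It remains to prove surjectivity. Let $k=0$. The symbols of $P_1^0(\lambda)$ and $P_2^0(\lambda)$ on $\Z\times\R^2$ are
\[
\tfrac i2(\xi_1-i\xi_2)-\lambda(e^{i\alpha}-1),\qquad\tfrac i2(\xi_1+i\xi_2)+\lambda^{-1}(e^{-i\alpha}-1).
\]
Adding the first to the conjugate of the second shows that they vanish together only at the origin. So $u/e(\lambda)$ is a polynomial. Then $u$ agrees at $X=0$ with an element of $\mathcal V_\lambda$, and by \eqref{Lax} it agrees with it everywhere.

For the inductive step, let $\tilde u$ be a solution for $q^k$. The three conditions on $b$ in Lemma \ref{darboux}(c) are compatible, by \eqref{cons} and \eqref{Lax}. They have a solution $b$ of polynomial growth. Then $u=\tilde u+b\psi^k$ is a solution for $q^{k-1}$. By \eqref{b}, $\jb{u,\psi^k}_{n-1}=b_n\Omega_{n-1}$, so $\mathcal Du=\tilde u$.
\end{proof}

We shall work in the spaces
\[
L^2_\gamma=\{u:\jb X^\gamma u\in L^2(\R^2)\},\qquad E_\gamma=\{u\in L^2_{\gamma-1}:\nabla u\in L^2_\gamma\}.
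\]
The space $C_c^\infty$ is dense in both, and $\|\delta u\|_{L^2_\gamma}\le C\|\nabla u\|_{L^2_\gamma}$. If $\gamma>0$ and $\nabla u\in L^2_\gamma$, then Hardy's inequality shows that $u$ differs by a constant from an element of $E_\gamma$.

We use the following standard fact, a special case of \cite{LM}. For $j\in\Z$, the operator $\db:E_{j+1/2}\to L^2_{j+1/2}$ is Fredholm. Its kernel consists of the holomorphic polynomials of degree less than $-j$, and its cokernel is dual to those of degree less than $j$.

\begin{lemma}\label{fred}
Let $P$ be $P_1^0(z)$ with $|z|<\frac1{2c}$, or $P^0_2(z)$ with $2c<|z|\le\infty$, acting on traveling sequences. Then $P:E_{j+1/2}\to L^2_{j+1/2}$ is Fredholm of complex index $-j$. Every tempered solution of $Pu=0$ is a polynomial.
\end{lemma}

\begin{proof}
Since $|e^{ic\xi_1}-1|\le c|\xi|$, the symbol satisfies $|p(\xi)|\ge c_0|\xi|$ with $c_0>0$. This proves the last statement.

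Let $\gamma=j+\frac12$. Apply $c_0\|\nabla v\|_{L^2}\le\|Pv\|_{L^2}$ to cutoffs of $\jb X^\gamma u$. The commutators are controlled by $\|u\|_{L^2_{\gamma-1}}$, so $E_\gamma=\{u\in L^2_{\gamma-1}:Pu\in L^2_\gamma\}$. After Fourier transform, the kernel and cokernel become
\[
\{v\in H^{\gamma-1}:pv=0\},\qquad H^\gamma/(H^\gamma\cap pH^{\gamma-1}).
\]
Away from $0$, the function $1/p$ is bounded with all its derivatives. So both spaces depend only on the germ of $p$ at $0$. This germ is a diffeomorphism $\R^2\to\C$, and local Sobolev spaces are invariant under diffeomorphisms. The two dimensions are therefore the same as for $\db$.
\end{proof}

The symbol of $(1-\Lambda)\delta-\partial\db$ on traveling sequences is
\begin{equation}\label{ell}
\ell(\xi)=\tfrac14|\xi|^2-4\sin^2(c\xi_1/2),
\end{equation}
and $\ell(\xi)\ge(\frac14-c^2)|\xi|^2$. Let $\mathcal M$ be the Fourier multiplier with the vector valued symbol $M(\xi)=i\xi(e^{ic\xi_1}-1)/\ell(\xi)$.

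\begin{lemma}\label{mult}
Let $|\gamma|<1$. Then $\mathcal M$ is bounded on $L^2_\gamma$. For $f\in L^2_\gamma$, the equation
\[
\partial\db v=(1-\Lambda)(\delta v+f)
\]
has a solution with $\nabla v=\mathcal Mf$. Any tempered solution differs from it by a polynomial.
\end{lemma}

\begin{proof}
We have $|M|\le C$ and $|\nabla M|\le C(1+|\xi|^{-1})$. For $0<\gamma<1$ it follows that
\[
\int\frac{|M(\xi)-M(\xi')|^2}{|\xi-\xi'|^{2+2\gamma}}\,d\xi'\le C(1+|\xi|^{-2\gamma}).
\]
By the fractional Hardy inequality, multiplication by $M$ is bounded on $H^\gamma$. The case $\gamma=0$ is clear, and $\gamma<0$ follows by duality. The field $\mathcal Mf$ is curl free, and its potential solves the equation. The last statement holds because $\ell$ vanishes only at $0$.
\end{proof}

\section{The Jost solution of a traveling wave}

The goal of this section is

\begin{proposition}\label{P1}
Under the assumptions of Theorem \ref{Class}(i), $q=Q^{k,a}+h$ for some $k$, some $a$, and some $c$-periodic harmonic function $h$.
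\end{proposition}

We first obtain a decay rate. Sobolev's inequality on the annulus $\mathcal A_R=\{R<|X|<2R\}$, $R\ge1$, gives
\begin{equation}\label{sob}
\|u\|_{L^4(\mathcal A_R)}\le CR^{1/2-\gamma}\|u\|_{E_\gamma(\mathcal A_R)} .
\end{equation}

\begin{lemma}\label{decay}
After subtracting a $c$-periodic harmonic function, we have $q\in E_{3/4}$ and $\nabla^jq\in L^2_{3/4}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The function $r=\delta q$ satisfies
\[
\partial\db r=(1-\Lambda)\delta e^r=(1-\Lambda)(\alpha\,\delta r),\qquad\alpha=\int_0^1e^{r+t\delta r}dt .
\]
All derivatives of $r$ are therefore bounded, and $\alpha\to1$ at infinity. Test the equation with $\chi^2r$, where $\chi$ is a cutoff at scale $R$. This gives
\[
\int|\partial(\chi r)|^2-\alpha(\delta(\chi r))^2=\int r^2|\partial\chi|^2-\alpha(\delta\chi)^2\,r\,\Lambda^{-1}r=O(1).
\]
For real $u$ we have $\|\delta u\|_{L^2}\le2c\|\partial u\|_{L^2}$. Since $2c<1$ and $\alpha\to1$, we conclude that $\nabla r\in L^2$.

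By Lemma \ref{mult}, $\nabla r=\mathcal M((\alpha-1)\delta r)$. Split $\alpha-1$ into a compactly supported part and a uniformly small part. The resulting Neumann series for $\nabla r$ converges in both $L^2$ and $L^2_{15/16}$. As $r\to0$, we get $r\in E_{15/16}$. By \eqref{sob}, $f=e^r-1-r$ lies in $L^2_{3/4}$.

Let $v\in E_{3/4}$ be the solution given by Lemma \ref{mult} for this $f$, and put $h=q-v$. Then $\partial\db h=(1-\Lambda)\delta h$. The function $\delta h=r-\delta v\in L^2_{-1/4}$ solves the same equation. So it is a polynomial, and hence zero. Thus $h$ is periodic and harmonic. The higher derivatives of $v$ are estimated by interior regularity in \eqref{Toda}.
\end{proof}

From now on $q$ is normalized as in Lemma \ref{decay}.

\begin{lemma}\label{jost}
There are a monic polynomial $D(z)=\sum_{j=0}^dD_jz^j$ with $D_0\neq0$, and an operator $W=\sum_{j=0}^dW_j\Lambda^j$ with smooth traveling coefficients, such that
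\[
W_d=1,\qquad W_0=D_0e^{-q},\qquad W_j\to D_j\ \text{at infinity},\qquad L_iW=WL_i^0 .
\]
Moreover $We(z)\not\equiv0$ for every $z\ne0$.
\end{lemma}

\begin{proof}
Let $V$ be $A-1$, $\nabla q$, or any of their derivatives. Then $\|V\|_{L^4(\mathcal A_R)}\le CR^{-3/4}$. By \eqref{sob} and Rellich's theorem, multiplication by $V$ is compact from $E_{1/2}$ to $L^2_{1/2}$. By Lemma \ref{fred}, $P_2(z)$ for $2c<|z|\le\infty$ and $P_1(z)$ for $|z|<\frac1{2c}$ are holomorphic families of Fredholm operators between these spaces. The operators $P_2(\infty)=\db$ and $P_1(0)=e^{-q}\partial e^q$ are invertible. By the analytic Fredholm theorem,
\[
\mu(z)=1-z^{-1}P_2(z)^{-1}(A-1),\qquad\mu'(z)=1-P_1(z)^{-1}\partial q
\]
are meromorphic in the respective discs. Off a discrete set, they are the unique solutions in $1+E_{1/2}$ of $P_2\mu=0$ and $P_1\mu'=0$.

Differentiating $P_2\mu=0$ shows inductively that $\nabla^j\mu\in L^2_{1/2}$ for all $j\ge1$. Hence $P_1\mu\in E_{1/2}$. Since $P_2P_1\mu=P_1P_2\mu=0$, we get $P_1\mu=0$. So $\mu=\mu'$ on the annulus $2c<|z|<\frac1{2c}$. Thus $\mu$ is meromorphic on the sphere, that is, rational. It satisfies $\mu(\infty)=1$ and $\mu(0)=e^{-q}$.

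Let $D$ be its monic denominator of least degree, and write $D(z)\mu(z)=\sum W_jz^j$. By interpolation, $W_j-D_j$ is a combination of finitely many functions $\mu(z_i)-1$. These are Lipschitz and lie in $L^4$ by \eqref{sob}, so they tend to zero. The difference operator $L_iW-WL_i^0$ annihilates every $e(z)$, so it vanishes. Finally, if $We(z_0)\equiv0$, then $D(z_0)=0$ and the factor $z-z_0$ could be cancelled.
\end{proof}

If $d=0$, then $q=0$, so assume $d\ge1$. Let $F$ be the space of solutions of $Wf=L_1^0f=L_2^0f=0$. It is invariant under $T$.

\begin{lemma}\label{F}
For each $X$, evaluation at $X$ is an isomorphism from $F$ onto the $d$-dimensional kernel of $W(X)$. Moreover $F=F_+\oplus F_-$ with $F_\pm\subset\mathcal V_{\lambda^{\pm1}}$, and
\[
D(z)=(z-\lambda)^k(z-1/\lambda)^{d-k},\qquad k=\dim F_+ .
\]
\end{lemma}

\begin{proof}
The $W_j$ and $1/W_0$ are bounded. So for some $C$, all the kernels of $W(X)$ lie in the Banach space of sequences that are $O(e^{C|n|})$. In this space the Lax pairs are ordinary differential equations with bounded coefficients. If $W(0)f(0)=0$ and $f(s)=\exp(s\Lambda-\bar s\Lambda^{-1})f(0)$, then $Wf$ solves \eqref{Lax} and vanishes at $0$. Hence $Wf=0$. This proves the first claim.

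On the initial values $F(0)$, the operator $T$ acts as $m(\Lambda)$. Let $\chi$ be its characteristic polynomial. Near the spectrum of $\Lambda$, which lies in a compact annulus, $\chi\circ m$ is a polynomial times a function without zeros. This polynomial in $\Lambda$ annihilates $F$. So $F$ lies in a finite dimensional $\Lambda$-invariant space $\mathcal V\subset\bigoplus_z\mathcal V_z$.

Choose a basis of $F$. Let $\Xi(s)$ be the exterior product of its values at $s$, and let $\mathcal C(s)$ be the determinant of these values at $n=0,\dots,d-1$. Since the $W_j$ are bounded, $|\Xi|$ and $|\mathcal C|$ are comparable. The equations defining $F$ give
\[
\partial\mathcal C=-W_{d-1}\,\mathcal C,\qquad\db\mathcal C=\big(\Lambda^{-1}(W_1/W_0)\big)\,\mathcal C,
\]
and these coefficients have limits at infinity. So for each $s_0$, the quantity $t^{-1}\ln|\Xi(ts_0)|$ has the same limit as $t\to+\infty$ and as $t\to-\infty$.

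These two limits are the largest and the smallest real part of the eigenvalues of $s_0\Lambda-\bar s_0\Lambda^{-1}$, acting as a derivation on $\bigwedge^d\mathcal V$, that occur in $\Xi(0)$. Let $H$ act on $\mathcal V\cap\mathcal V_z$ as the scalar $\re(s_0(z-1/\bar z))$. Since the limits agree, $\Xi(0)$ is an eigenvector of $\bigwedge^de^{tH}$. Hence $F$ is invariant under $H$, for every $s_0$.

The pair $(m(z),z-1/\bar z)$ determines $z$. Indeed it determines $|z|$; off the unit circle $z-1/\bar z=z(1-|z|^{-2})$; and $m(e^{it})=e^{i(t-2c\sin t)}$ is injective on the circle. Taking joint generalized eigenspaces of $T$ and the operators $H$, we obtain $F=\bigoplus_z(F\cap\mathcal V_z)$.

If $m'(z)\ne0$, the only eigenvectors of $T$ in $\mathcal V_z$ are the multiples of $e(z)$, which is not in $F$. So only $z=\lambda^{\pm1}$ can occur.

Finally, take a limit point of the subspaces $\Lambda^nF_\pm(0)$ as $n\to\infty$. Their sum has dimension $d$ and is annihilated by $D(\Lambda)$. It is therefore the kernel of $D(\Lambda)$, and this determines $D$.
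\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Regard $W$ as an operator on $\ell^2(\Z)$ depending on $X$. The relations $L_iW=WL_i^0$ read
\[
\partial W=\Lambda W-W\Lambda-(\partial q)W,\qquad\db W=W\Lambda^{-1}-A\Lambda^{-1}W .
\]
It follows that the finite order difference operator $Z=W^*e^qW-D(\Lambda)^*D(\Lambda)$ satisfies $\partial Z=[\Lambda,Z]$. So its top coefficient is independent of $n$. All its coefficients tend to zero at infinity, so $Z=0$.

On the unit circle $|z-\lambda|=\lambda|z-1/\lambda|$. Therefore
\begin{equation}\label{iso}
\|e^{q/2}Wu\|_{\ell^2}=\lambda^k\|Ou\|_{\ell^2},\qquad O=(\Lambda-1/\lambda)^d .
\end{equation}
Fix $X$ and $n$. We minimize the square of \eqref{iso} over all $u\in\ell^2$ with $Wu=\mathbf 1_n$ on $(-\infty,n]$.

The minimum of the left side is $e^{q_n}$, because $Wu=\mathbf 1_n$ has a solution in $\ell^2$. To see this, choose $f_\pm\in F_\pm$ with $f_--f_+=\mathbf 1_{n+d}$ on $[n+1,n+d]$. Then take $u=f_+$ up to $n$ and $u=f_-$ afterwards.

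For the right side, the constraint says that $u\in F_++\mathbf 1_{n+d}$ on $(-\infty,n+d]$. The operator $\Lambda^{-d}O$ and its inverse are absolutely convergent power series in $\Lambda^{-1}$ with constant term $1$. So the constraint is equivalent to $Ou\in OF_++\mathbf 1_n$ on $(-\infty,n]$. Hence
\[
e^{q_n}=\lambda^{2k}\operatorname{dist}^2_{\ell^2(-\infty,n]}(\mathbf 1_n,OF_+)=\lambda^{2k}\tau_{n-1}/\tau_n,
\]
where $\tau_n$ is the Gram determinant on $(-\infty,n]$ of a basis of $OF_+$.

The operator $O$ is invertible on $\mathcal V_\lambda$, commutes with $T$ and preserves $\C p^0$. So $OF_+$ has dimension $k$, is invariant under $\mathcal N$, and does not contain $p^0$. Call the largest $i$ for which $p^i$ occurs in an element its degree. An element of even degree would be mapped by a power of $\mathcal N$ to a nonzero multiple of $p^0$. So the degrees in $OF_+$ are $1,3,\dots,2k-1$. Eliminating the lower odd terms from an element of top degree gives $f^k$ for some $a$. By \eqref{N}, $OF_+=F^k$, and so $q=Q^{k,a}$.
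\end{proof}

\section{The linearized Darboux transformation between $q^{k-1}$ and $q^k$}

Let $B_k$ be the second variation of $I$ at $q^k$:
\[
B_k(U)=\int_{\R^2}|\partial U|^2-e^{\delta q^k}(\delta U)^2,\qquad U\in E_{1/2}\ \text{real}.
\]
Its radical is the space of traveling solutions of \eqref{lin} in $E_{1/2}$. In this section we prove

\begin{proposition}\label{P2}
The radical of $B_k$ is $K^{k,a}$ and has dimension $2k$. The index of $B_k$ is $k^2$.
\end{proposition}

Let $k\ge1$. For $|z|>1$ put $\zeta_z=c^{-1}(x+i(1-2c/z)y)$. Then $\zeta_\lambda=\zeta$ and $(\db-cz^{-1}\partial_x)\zeta_z=0$. Call $(q,\mu,z)$ \emph{admissible} if $q,\mu$ are traveling, $q\in\R+S^{-1}$ is real, and $\mu\in C'\zeta_z^k+S^{k-1}$. We apply \eqref{Dar} to $\psi=e(z)\mu$. Then $\tilde\psi=e(1/\bar z)\tilde\mu$, where
\[
\tilde\mu=\frac\mu\omega,\qquad\omega_n=\frac{\Omega_{n-1}}{|e_n(z)|^2},\qquad\omega=\sum_{j\ge1}|z|^{-2j}\Lambda^{-j}(e^q|\mu|^2).
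\]
The function $\omega$ is positive and lies in $C|\zeta_z|^{2k}+S^{2k-1}$ for some $C>0$. Also $\tilde q-q+\ln|z|^2\in S^{-1}$. Define the errors
\[
\mathcal F=(e^q/\omega)^{1/2}P_2(z)\mu,\qquad\mathcal E=(e^q\omega)^{1/2}\tilde P_1(1/\bar z)\tilde\mu .
\]
The leading terms of $\mu$ and $\tilde\mu$ are multiples of $\zeta_z^k$ and $\overline{\zeta_z}^{\,-k}$. By the choice of $\zeta_z$, both errors lie in $S^{-2}$.

\begin{lemma}\label{bog}
Every admissible triple satisfies
\begin{equation}\label{action}
I(\tilde q)+\|\mathcal E\|_{L^2}^2=I(q)+\|\mathcal F\|_{L^2}^2+2\pi k\ln|m(z)| .
\end{equation}
\end{lemma}

\begin{proof}
We first derive a pointwise identity. Set $\sigma_n=q_n-\tilde q_n=\ln(\Omega_n/\Omega_{n-1})$. Where $\psi$ does not vanish, let
\[
\kappa=\frac1{e^{\sigma_n}-1},\quad\vartheta=\arg\psi_n,\quad\alpha_n=\db\ln\psi_n,\quad\beta_n=\db\ln\frac{e^{q_n}\bar\psi_n}{\Omega_n}.
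\]
Then $|\mathcal F_n|^2=\kappa^{-1}|\alpha_n+\kappa\bar g_{n-1}|^2$ and $|\mathcal E_n|^2=\kappa^{-1}|\beta_n-\kappa\bar g_n|^2$. So
\[
|\mathcal F_n|^2-|\mathcal E_n|^2=\frac{|\alpha_n|^2-|\beta_n|^2}{\kappa}+2\re(\alpha_ng_{n-1}+\beta_ng_n)+\kappa(|g_{n-1}|^2-|g_n|^2).
\]
We compute the three terms, writing $\sigma=\sigma_n$.

We have $\alpha_n+\beta_n=\kappa\db\sigma$ and $\alpha_n-\beta_n=\db(\ln\Omega_n-q_n+2i\vartheta)$. Hence the first term is $\re((\alpha_n-\beta_n)\partial\sigma)$, which equals
\[
\tfrac12\big(|\partial\tilde q_n|^2-|\partial q_n|^2+|\partial\ln\Omega_n|^2-|\partial\ln\Omega_{n-1}|^2+\sigma_y\vartheta_x-\sigma_x\vartheta_y\big).
\]
Since $\db g_n=(\alpha_{n+1}+\beta_n)g_n$, the second term is
\[
2\re\db g_n-2\re(\alpha_{n+1}g_n-\alpha_ng_{n-1}).
\]
Since $|g_n|^2=A_{n+1}(e^{\sigma_{n+1}}-1)(1-e^{-\sigma_n})$, the third term is
\[
A_n-\tilde A_{n+1}+A_{n+1}e^{-\sigma_n}-A_ne^{-\sigma_{n-1}} .
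\]
Adding these, we obtain
\begin{equation}\label{local}
\begin{split}
|\mathcal F_n|^2-|\mathcal E_n|^2={}&\big(\tfrac12|\partial\tilde q_n|^2-\tilde A_{n+1}\big)-\big(\tfrac12|\partial q_n|^2-A_n\big)\\
&+G_n-G_{n-1}+\partial_x\big(\re g_n-\tfrac12\sigma\vartheta_y\big)+\partial_yJ,
\end{split}
\end{equation}
where
\[
G_n=\tfrac12|\partial\ln\Omega_n|^2-2\re(\alpha_{n+1}g_n)+A_{n+1}e^{-\sigma_n},\qquad J=\tfrac12\sigma\vartheta_x-\im g_n .
\]
The expressions $\alpha_{n+1}g_n$ and $\sigma\nabla\vartheta$ are smooth functions of $q$, $\Omega$, $\psi$, $\nabla\psi$, also where $\psi$ vanishes. By perturbing $\psi$, we see that \eqref{local} holds everywhere.

Take $n=0$, integrate over $|x|<R$, $|y|<L$, and let $R\to\infty$. The functions $G$, $g$, $\sigma\nabla\vartheta$, $q$, $\tilde q$ are traveling and have limits at infinity. So $G_n-G_{n-1}$, the $x$-derivative, $\delta q$ and $\delta\tilde q$ all have integrals tending to zero. Letting $L\to\infty$ we find
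\[
\|\mathcal F\|^2-\|\mathcal E\|^2=I(\tilde q)-I(q)+\lim_{L\to\infty}\int_\R\big(J(x,L)-J(x,-L)\big)\,dx .
\]

Let $v=k\,\partial_x\zeta_z/\zeta_z$. Up to errors $O(|X|^{-2})$,
\begin{gather*}
\sigma=2\ln|z|+2c\re v,\qquad\vartheta_x=\im(z-1/z+v),\\
g_n=\frac{\psi_{n+1}}{\psi_n}(1-e^{-\sigma})=z(1+cv)-\frac{1-c\bar v}{\bar z}.
\end{gather*}
Consequently
\[
J=\text{const}+\big(\ln|z|-c\re(z-1/z)\big)\im v+O(|X|^{-2}).
\]
The coefficient of $\im v$ is $\ln|m(z)|$. Since $\re(1-2c/z)>0$, we have $\int_\R\im v(x,\pm L)\,dx=\mp\pi k$. This proves \eqref{action}.
\end{proof}

For the rest of this section and the next, $(q,\mu,z)=(q^{k-1},\mu^k,\lambda)$. Thus $\tilde q=q^k$ and $\mathcal E=\mathcal F=0$.

\begin{lemma}\label{inj}
If $u\in L^2_\gamma$ with $\gamma>k-1$ and $\tilde P_1(1/\lambda)u=0$, then $u=0$. Consequently:
\begin{enumerate}
\item[(a)] $\tilde P_1(1/\lambda):E_{1/2+k}\to L^2_{1/2+k}$ is injective, with cokernel of complex dimension $k$;
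\item[(b)] $P_2(\lambda):E_{1/2-k}\to L^2_{1/2-k}$ is onto, with kernel of complex dimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the first statement for $q^k$ by induction on $k\ge0$. For $k=0$, $u$ is a polynomial by Lemma \ref{fred}, and so it vanishes.

Let $k\ge1$. By elliptic regularity all derivatives of $u$ lie in $L^2_\gamma$. Put $\tilde u=e(1/\lambda)u$ and $b_n=-\sum_{l\ge n}e^{\tilde q_l}\tilde u_l\overline{\tilde\psi_l}$. By \eqref{cons} and Lemma \ref{darboux}(c), $L_1(\tilde u+b\psi)=0$. The quotient $(\tilde u+b\psi)/e(1/\lambda)$ is traveling and lies in $L^2_\gamma$, so it vanishes by induction. By \eqref{b}, $\beta=b_n\Omega_{n-1}$ is independent of $n$. Now $\tilde u=-\beta\tilde\psi$ and $\tilde L_1\tilde u=0$ give $\partial\beta=0$. Since $\beta\in L^2_{\gamma-k}$ and $\gamma-k>-1$, we get $\beta=0$.

The potentials are $O(|X|^{-2})$, so they are compact perturbations, and Lemma \ref{fred} gives the indices. This proves (a). The adjoint of $P_2(\lambda)$ for the pairing $\int e^qu\bar v$ is $-P_1(1/\lambda)$. It has no kernel in $L^2_{k-1/2}$, by the first statement for $q^{k-1}$. This proves (b).
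\end{proof}

We now linearize. With $z=\lambda$ fixed, a variation $(U,\nu)$ of $(q,\mu)$ produces the variation
\begin{equation}\label{LD}
\begin{gathered}
\tilde U=U+(1-\Lambda)\frac{\dot\omega}{\omega},\qquad\tilde\nu=\frac\nu\omega-\frac{\mu\dot\omega}{\omega^2},\\
\dot\omega=\sum_{j\ge1}\lambda^{-2j}\Lambda^{-j}\big(e^q(|\mu|^2U+2\re\bar\mu\nu)\big)
\end{gathered}
\end{equation}
of $(\tilde q,\tilde\mu)$. By \eqref{inv}, the inverse map is given by the first two relations together with
\begin{equation}\label{LDinv}
\dot\omega=-\omega^2\sum_{j\ge0}\lambda^{-2j}\Lambda^{j}\big(e^{\tilde q}(|\tilde\mu|^2\tilde U+2\re\overline{\tilde\mu}\tilde\nu)\big).
\end{equation}
The norms of $\Lambda^j$ on our spaces grow only polynomially in $j$. So $(U,\nu)\mapsto(\tilde U,\tilde\nu)$ is an isomorphism from $E_{1/2}\times E_{1/2-k}$ onto $E_{1/2}\times E_{1/2+k}$. Here and below, the first component is real and dimensions are real.

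We also vary $z$. For $U,\nu\in C_c^\infty$ and $\dot z\in\C$, consider the admissible triples
\[
\big(q+\varepsilon U,\ \mu+\varepsilon\nu+C'(\zeta_z^k-\zeta_\lambda^k),\ z\big),\qquad z=\lambda+\varepsilon\dot z .
\]
Along this curve $\tilde q+\ln|z|^2$ is a fixed constant plus a smooth curve in $S^{-1}$, and $\mathcal E,\mathcal F$ are smooth curves in $S^{-2}$. Denote their derivatives at $\varepsilon=0$ by $\tilde U,\dot{\mathcal E},\dot{\mathcal F}$. For $\dot z=0$,
\begin{equation}\label{EF}
\begin{split}
\dot{\mathcal F}&=(e^q/\omega)^{1/2}\big(P_2(\lambda)\nu+\lambda^{-1}A(\delta U)\Lambda^{-1}\mu\big),\\
\dot{\mathcal E}&=(e^q\omega)^{1/2}\big(\tilde P_1(1/\lambda)\tilde\nu+(\partial\tilde U)\tilde\mu\big).
\end{split}
\end{equation}
Let $\mathcal X=E_{1/2}\times E_{1/2-k}\times\C$ and $\mathcal Z=E_{1/2}\times L^2_{1/2}$. We obtain bounded real linear maps
\begin{align*}
\Phi&:\mathcal X\to\mathcal Z\times\C,&\Phi(U,\nu,\dot z)&=(U,\dot{\mathcal F},\dot z),\\
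\Psi&:\mathcal X\to\mathcal Z,&\Psi(U,\nu,\dot z)&=(\tilde U,\dot{\mathcal E}).
\end{align*}
Differentiate \eqref{action} twice at $\varepsilon=0$. Since $q,\tilde q$ are critical points of $I$, $\mathcal E=\mathcal F=0$ and $m'(\lambda)=0$, the result is
\begin{equation}\label{second}
B_k(\tilde U)+2\|\dot{\mathcal E}\|_{L^2}^2=B_{k-1}(U)+2\|\dot{\mathcal F}\|_{L^2}^2+2\pi k\re\big((\ln m)''(\lambda)\dot z^2\big).
\end{equation}
By density, \eqref{second} holds on all of $\mathcal X$. To use it we need a fact from linear algebra.

\begin{lemma}\label{alg}
Let $\mathfrak b$ be a symmetric bilinear form on a real vector space $\mathcal Z$, with radical $\mathcal K$. Let $\mathcal Y$ be a subspace of finite codimension $d$. Suppose the radical $\mathcal R$ of $\mathfrak b|_{\mathcal Y}$ is finite dimensional and
\[
\dim\mathcal R-\dim(\mathcal Y\cap\mathcal K)\ge d .
\]
Then equality holds, $\mathcal K\subset\mathcal Y$, and $\operatorname{ind}\mathfrak b=\operatorname{ind}\mathfrak b|_{\mathcal Y}+d$.
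\end{lemma}

\begin{proof}
The form defines a map $\mathcal R\to(\mathcal Z/\mathcal Y)^*$ with kernel $\mathcal Y\cap\mathcal K$. So equality holds and the map is onto. Choose a $d$-dimensional space $\mathcal R_1\subset\mathcal R$ on which it is bijective. Let $H$ be the sum of $\mathcal R_1$ and a complement of $\mathcal Y$. Then $\mathfrak b|_H$ has signature $(d,d)$, so $\mathcal Z=H\oplus H^\perp$. Also $\mathcal Y=\mathcal R_1^\perp=\mathcal R_1\oplus H^\perp$. The claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
For $k=0$ we have $B_0(U)\ge(1-4c^2)\|\partial U\|^2_{L^2}$. Assume the result for $k-1$. Let $\mathfrak b$ be the form on $\mathcal Z$ given by the left side of \eqref{second}. It has the same index as $B_k$, and its radical $\mathcal K$ is the radical of $B_k$ times $\{0\}$.

\smallskip
\noindent\emph{Step 1.} By \eqref{EF} and Lemma \ref{inj}(b), $\Phi$ is onto and has a kernel of dimension $2k$. The last term in \eqref{second} has signature $(1,1)$. So the form \eqref{second} on $\mathcal X$ has index $(k-1)^2+1$. Its radical is
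\[
\mathcal R=\{(U,\nu,0):\ U\text{ is in the radical of }B_{k-1},\ \dot{\mathcal F}=0\},
\]
and $\dim\mathcal R=2(k-1)+2k=4k-2$.

\smallskip
\noindent\emph{Step 2.} By \eqref{EF} and Lemma \ref{inj}(a), the restriction of $\Psi$ to $\dot z=0$ is injective and its range has codimension $2k$. The kernel of $\Psi$ lies in $\mathcal R$, where $\dot z=0$. Hence $\Psi$ is injective, and $\mathcal Y=\Psi(\mathcal X)$ has codimension $2k-2$.

\smallskip
\noindent\emph{Step 3.} Let $\mathcal T$ consist of the derivatives of $(q^{k-1},\mu^k,\lambda)$ in all directions of $a\in\C^k$. Since $C'$ is independent of $a$, we have $\mathcal T\subset\mathcal X$. Also $\Psi(\mathcal T)=K^{k,a}\times\{0\}\subset\mathcal K$. We claim that $\Psi^{-1}(\mathcal K)=\mathcal T$.

An element of $\Psi^{-1}(\mathcal K)$ lies in $\mathcal R$ and has $\dot{\mathcal E}=0$. By the inductive hypothesis, we may subtract an element of $\mathcal T$ and assume that it is $(0,\nu,0)$. Since $\dot{\mathcal E}=\dot{\mathcal F}=0$, the linearization of \eqref{eta} shows that $\dot\eta$ is $c$-periodic in $x$. It also lies in $L^2_{-1/2}$, so it vanishes. By \eqref{err}, $\dot\psi=e(\lambda)\nu$ solves both equations \eqref{Lax}. In particular all derivatives of $\nu$ lie in $L^2_{-1/2-k}$, and $\nu$ has polynomial growth.

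By Lemma \ref{lumps}(c), $\dot\psi=\mathcal D^{k-1}f$ with $f\in\mathcal V_\lambda$ and $(T-m(\lambda))f\in F^{k-1}$. By \eqref{N}, $f\in F^k+\C p^0$. Since $\mathcal D^{k-1}p^0=\partial_{a_k}\psi^k$, the function $\nu$ is a complex combination of $\mu^k$ and $\partial_{a_k}\mu^k$. But $\mu^k\notin E_{1/2-k}$, so only the second occurs. This proves the claim.

\smallskip
\noindent\emph{Step 4.} By Step 3, $\mathcal Y\cap\mathcal K=K^{k,a}\times\{0\}$, which has dimension at most $2k$. Lemma \ref{alg} therefore applies with $d=2k-2$. It gives $\dim K^{k,a}=2k$, $\mathcal K=K^{k,a}\times\{0\}$, and
\[
\operatorname{ind}B_k=(k-1)^2+1+(2k-2)=k^2 .\qedhere
\]
\end{proof}

\section{The linearized Darboux transformation without the traveling wave condition}

In this section we use the moving frame $\check u_n(x,y)=u_n(x-nc,y)$. Let $\phi\in\R/2\pi\Z$ be the frequency dual to $n$ in this frame. Then $T$ has symbol $e^{i\phi}$, and $\Lambda$ has symbol $e^{i\alpha}$ with $\alpha=\phi+c\xi_1$.

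A \emph{weight} is a function $\rho>0$ on $\R^2$ such that $\rho(X+Y)\le C\jb Y^N\rho(X)$ for some $C,N$. Let $\Sigma=[\epsilon,2\pi-\epsilon]$ with $0<\epsilon<1$. We denote by $\mathcal B(\rho)$ the space of smooth sequences with the following two properties:
\begin{itemize}
\item $\sup_n|\nabla^j\check u_n|\le C_j\rho$ for all $j\ge0$;
\item for every $X$, the Fourier transform of $n\mapsto\check u_n(X)$ is supported in $\Sigma$.
\end{itemize}
This space is preserved by differentiation, conjugation, $\Lambda^{\pm1}$ and the geometric series $\sum_j\lambda^{-2j}\Lambda^{\pm j}$. Multiplication by a traveling element of $S^d$ maps it into $\mathcal B(\jb X^d\rho)$. Let $\mathcal U_k(\rho)$ be the space of real solutions in $\mathcal B(\rho)$ of \eqref{lin} with $Q=Q^{k,a}$.

\begin{proposition}\label{P3}
If $\rho=o(|X|^{-1})$, then $\mathcal U_k(\rho)=0$. If $\rho=\jb X^{-1}$, then $\mathcal U_k(\rho)$ is infinite dimensional.
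\end{proposition}

\begin{lemma}\label{solve}
Let $P_i=P_i(z)$ be the operators of any lump, with $z=\lambda^{\pm1}$. If $h_1,h_2\in\mathcal B(\rho)$ and $P_2h_1=P_1h_2$, then the system $P_1\nu=h_1$, $P_2\nu=h_2$ has a unique solution $\nu\in\mathcal B(\rho)$.
\end{lemma}

\begin{proof}
The operator $P_1+P_2$ contains no $y$-derivative. Its constant coefficient part has symbol
\[
p=i\xi_1-z(e^{i\alpha}-1)+z^{-1}(e^{-i\alpha}-1),\qquad\re p=(z-z^{-1})(1-\cos\alpha).
\]
So $p$ vanishes only at $\phi=\xi_1=0$. Choose a smooth $\chi(\phi)$ equal to $1$ near $\Sigma$ and to $0$ near $0$. All derivatives of $\chi/p$ are $O((1+|\xi_1|)^{-1})$, hence square integrable. So the convolution kernel of $\chi/p$ on $\Z\times\R$ is integrable against every polynomial weight.

For fixed $y$, consider the Banach space of continuous functions of $(n,x)$ that are $O(\rho(x,y))$ and have spectrum in $\Sigma$. The kernel above inverts $P_1^0+P_2^0$ on this space, uniformly in $y$. The potentials are $O(y^{-2})$. Hence for $|y|\ge y_0$, with $y_0$ large, the equation
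\begin{equation}\label{xeq}
(P_1+P_2)\nu=h_1+h_2
\end{equation}
has a unique solution in this space, with a bound independent of $y$.

Solve \eqref{xeq} at $y=y_0$. Extend $\nu$ to all $y$ by $(P_1-P_2)\nu=h_1-h_2$. This is a linear differential equation in $y$ with bounded coefficients, in the same space and also with one more $x$-derivative. By compatibility, the error in \eqref{xeq} is annihilated by $P_1-P_2$. It vanishes at $y_0$, so it vanishes for all $y$.

The bound $|\check\nu|\le C\rho$ follows from \eqref{xeq} for $|y|\ge y_0$, and from Gronwall's inequality for $|y|\le y_0$. The two equations then bound all derivatives. Uniqueness follows from the construction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We first reduce to $k=0$. Let $U\in\mathcal U_{k-1}(\rho)$. The linearized Lax pair is
\[
P_1(\lambda)\nu=-(\partial U)\mu,\qquad P_2(\lambda)\nu=-\lambda^{-1}A(\delta U)\Lambda^{-1}\mu .
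\]
It is compatible because $U$ solves the linearized Toda equation. By Lemma \ref{solve} it has a unique solution $\nu\in\mathcal B(\jb X^k\rho)$. In the same way, each $\tilde U\in\mathcal U_k(\rho)$ determines a unique variation $\tilde\nu\in\mathcal B(\jb X^{-k}\rho)$ of $\tilde\mu$. By Lemma \ref{darboux}(a), formulas \eqref{LD} and \eqref{LDinv} give a linear bijection between the pairs $(U,\nu)$ and $(\tilde U,\tilde\nu)$. Hence $\mathcal U_k(\rho)$ is isomorphic to $\mathcal U_0(\rho)$.

Let $U\in\mathcal U_0(\rho)$. The Fourier transform of $\check U$ in $(n,X)$ is annihilated by
\[
\ell(\phi,\xi)=\tfrac14|\xi|^2-4\sin^2(\alpha/2).
\]
So it is supported in the compact set $\{\ell=0,\ \phi\in\Sigma\}$. On this set $\xi\ne0$ and $|2c\sin\alpha|\le c|\xi|$. Therefore $\nabla_\xi\ell=\frac12\xi-(2c\sin\alpha,0)\ne0$.

A partition of unity in frequency writes $\check U$ as a finite sum of functions $u=O(\rho)$. Each of them satisfies $\partial_xu=i\Gamma u$, where $\Gamma(\phi,\xi_2)$ is a smooth real multiplier, or the same equation with $x$ and $y$ exchanged. In the first case
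\[
u(x_0,\cdot)=\mathcal G_{x_0-x}*u(x,\cdot)\quad\text{on }\Z\times\R,\qquad\widehat{\mathcal G_t}=\chi e^{it\Gamma},
\]
with $\chi$ a smooth cutoff. By Cauchy--Schwarz and Plancherel, for $|t|\ge1$,
\[
\|\mathcal G_t\|_{L^1}\le C|t|\,\big\|(1+t^{-2}(n^2+y^2))\mathcal G_t\big\|_{L^2}\le C|t| .
\]
If $\rho=o(|X|^{-1})$, then letting $x\to\infty$ gives $u(x_0,\cdot)=0$. The second case is identical. Thus $U=0$.

Finally, near $(\phi,\xi)=(\pi,0,4)$ the surface $\ell=0$ is the graph
\[
\xi_2=\big(16\sin^2(\alpha/2)-\xi_1^2\big)^{1/2},
\]
which has nonzero Gauss curvature. By stationary phase \cite[Chapter VIII]{St}, the inverse Fourier transform of a smooth density supported on a small piece of such a surface is $O((1+|n|+|X|)^{-1})$, with all its derivatives. The real parts of these functions form an infinite dimensional subspace of $\mathcal U_0(\jb X^{-1})$.
\end{proof}

\section{Proof of Theorems \ref{Main}, \ref{Morse} and \ref{Class}}

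\begin{proof}[Proof of Theorem \ref{Main}]
The dimension of $K^{k,a}$ is given by Proposition \ref{P2}. The optimality statement follows from Proposition \ref{P3}. Let $A=e^{\delta Q^{k,a}}$, so that $A-1=O(|X|^{-2})$.

(i) The function $f=(A-1)\delta U$ is $O(\jb X^{-1})$, so it lies in $L^2_{-1/2}$. By Lemma \ref{mult}, $\nabla U-\mathcal Mf$ is a polynomial. Both $(\nabla U)(RX)$ and $(\mathcal Mf)(RX)$ tend to zero as distributions when $R\to\infty$, so this polynomial vanishes. Thus $\nabla U\in L^2_{-1/2}$. It follows that $f\in L^2_{1/2}$, and then that $\nabla U\in L^2_{1/2}$. Hence $U\in\R+E_{1/2}$, and Proposition \ref{P2} applies.

(ii) We may assume $U\ne0$. The function
\[
\rho(X)=\sup_{n,Y}\ \jb{X-Y}^{-2}|\check U_n(Y)|
\]
is a weight, and $\rho=o(|X|^{-1})$. By interior estimates, all derivatives of $\check U_n$ are $O(\rho)$, uniformly in $n$.

Let $\chi(\phi)$ be smooth, real, even, and zero near $0$. The corresponding multiplier is a rapidly convergent series in powers of $T$, so it commutes with \eqref{lin}. It maps $U$ into $\mathcal U_k(\rho)$ for a suitable $\Sigma$, and this space is zero by Proposition \ref{P3}. So for each $X$ the bounded sequence $\check U_n(X)$ has spectrum in $\{0\}$, and is therefore constant in $n$. Thus $U$ is traveling. By (i) and the decay of $U$, we conclude that $U\in K^{k,a}$.
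\end{proof}

\begin{proof}[Proof of Theorem \ref{Morse}]
The form $B_k$ is continuous on $E_{1/2}$, in which $C_c^\infty$ is dense. So the Morse index is $k^2$ by Proposition \ref{P2}. Lemma \ref{bog} gives $I(q^k)=I(q^{k-1})+2\pi k\ln m(\lambda)$, and $\ln m(\lambda)=\ln\lambda-\sqrt{1-4c^2}$. Summing over $k$ gives the value of the action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Class}]
(i) The representation is Proposition \ref{P1}. A periodic function that vanishes at infinity is zero. So $q$ determines $Q^{k,a}$ and $h$, and $h=0$ if $q_0\to0$. The expansion $Q_0^{k,a}=-k(k+1)\re(1/\zeta)+O(|X|^{-2})$ determines $k$.

Suppose $Q^{k,a}=Q^{k,a'}$ with $k\ge1$. The two functions $\tilde\mu$ are annihilated by the same operator $\tilde P_1(1/\lambda)$ and have the same leading term. Their difference lies in $S^{-k-1}\subset L^2_{k-1/2}$, so it vanishes by Lemma \ref{inj}. By \eqref{inv}, the two pairs $(q^{k-1},\psi^k)$ coincide. By induction, $a_j=a'_j$ for $j<k$. Then $(a_k-a'_k)\mathcal D^{k-1}p^0=0$, and Lemma \ref{lumps}(c) gives $a_k=a'_k$.

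(ii) The function $f=e^r-1-r$ is nonnegative and integrable. With $\ell$ as in \eqref{ell},
\[
\ell\,\hat r=4\sin^2(c\xi_1/2)\,\hat f .
\]
Suppose $r\not\equiv0$. Then $\hat f$ is continuous and $\hat f(0)>0$. Since $\hat r\in L^2$, the function $\xi_1^2/\ell$ is square integrable near $0$.

If $c>\frac12$, then $\ell$ has zeros $\xi^*$ with $\xi_1^*\ne0$ arbitrarily close to $0$. Near such a zero $|\ell|\le C|\xi-\xi^*|$, which contradicts square integrability.

If $c=\frac12$, then $0\le\ell\le C(\xi_2^2+\xi_1^4)$. The integral of $\xi_1^4/\ell^2$ over $|\xi_2|\le\xi_1^2$ then diverges at $0$, which is again a contradiction. Hence $r=0$.
\end{proof}

\end{document}
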